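# Turning-point singularities of the stationary distribution of a confined active Brownian particle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary distribution of an active Brownian particle that slides along the wall of a bounded container. This distribution is singular at the turning points, where the particle touches the wall and points along it. Fu, Perthame and Tang left the form of the singularity open for a planar channel. Tzella, Loghin, Needham and Vanneste recently proposed an answer based on formal asymptotics and numerics. We prove their prediction and extend it to every $C^2$ container, in every dimension and under any bounded torque. Near the turning points, the joint law of the distance to the wall and the normal velocity has one explicit self-similar profile. The shape and the torque enter only through an amplitude measure, which has full support. In particular, the density on the wall vanishes like the square root of the grazing angle, the bulk density diverges like the inverse square root of the distance, and the ratio of the two amplitudes is universal.

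## 1. Introduction

An active Brownian particle (ABP) moves at constant speed in a direction that diffuses on the sphere. For an ABP inside a hard container, we address three questions. The first is whether it converges to a unique stationary distribution. The second is how singular this distribution is at the turning points. The third is how the density of positions behaves near the wall.

The ABP is a basic model for swimming micro-organisms and for their accumulation at surfaces. A particle that meets the wall slides along it until its orientation points inward again. The stationary distribution therefore has a bulk part and a part carried by the wall. Particles return to the bulk only through the turning points.

For a planar channel, coupled equations for the two parts were studied by Lee (2013) and by Wagner, Hagan and Baskaran (2017). Fu, Perthame and Tang (2021) gave a weak formulation and studied convergence to the steady state. As Tzella et al. (2026) recall, they left open how singular the solution is at the turning points. The question affects the meaning of the equations, whose usual form assumes a finite re-entry flux and hence a wall density that vanishes linearly. Tzella et al. (2026) argued that it vanishes like a square root instead. They inserted a self-similar ansatz into the locally linearised channel equations, selected the exponent by positivity, and compared the result with simulations. To our knowledge no proof was available, even for the channel.

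The main contribution of this paper is a proof that covers arbitrary $C^2$ containers, convex or not, and bounded measurable torques. We assume no self-similarity. We show that every blow-up of the stationary distribution is subinvariant for a recurrent process in a half-plane, which determines it up to a constant. An almost conserved flux then shows that this constant converges to a positive limit.

Our asymptotics are pointwise in the distance and the normal velocity. The remaining variables are integrated against an arbitrary continuous function, and we do not prove that the amplitude measure has a density along a general wall. In the torque-free channel and ball, symmetry removes this averaging.

With a different approach, Guéneau and Touzo (2024), Baouche, Guéneau and Kurzthaler (2026) and Frydel (2026) relate hard walls in a channel to absorbing walls, through the duality of Siegmund (1976). Boundary regularity for the absorbing kinetic problem was studied by Hwang, Jang and Velázquez (2014). The duality relies on the order structure of a flat channel, and we use it only for the limiting half-plane process. The profile itself comes from the harmonic function of killed integrated Brownian motion; see McKean (1963) and Groeneboom, Jongbloed and Wellner (1999). Berlyand et al. (2020, 2025) obtain bulk–wall equations as limits of vanishing translational diffusion. Their rigorous derivation treats particles that cannot leave the wall.

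### 1.1 Roadmap

Section 2 defines the process and states its uniform ergodicity (Proposition 1). It also introduces the half-plane model and its invariant measure (Propositions 2 and 3). Section 3 contains the main result, Theorem 1, and two corollaries. Section 4 treats the channel and the ball. The results of Section 3 are proved in Appendix A, and those of Section 2 in Appendix B.

## 2. Active Brownian motion with reflection

### 2.1 Notation

Let $d\ge2$. The container $D$ is a bounded connected open subset of $\mathbb R^d$ with $C^2$ boundary, or the periodic channel $(0,\ell)\times(\mathbb R/\mathbb Z)^{d-1}$. Its inner unit normal is $n$. We write $S$ for the unit sphere, $E=\overline D\times S$, and $z=(x,\theta)$ for a point of $E$.

The distance to $\partial D$ is $C^2$ near $\partial D$. Fix a small $\varepsilon_0\in(0,1]$ and $\delta\in C^2(\overline D)$ that equals this distance where it is at most $\varepsilon_0$, and exceeds $\varepsilon_0$ elsewhere. Put
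$$v(z)=\theta\cdot\nabla\delta(x),\qquad \zeta(z)=(\delta(x),v(z))\in H:=[0,\infty)\times\mathbb R .$$
The set of *turning points* is $\mathcal T=\zeta^{-1}(0,0)$. On $H$ we use coordinates $(y,v)$ and write
$$T_r(y,v)=(y/r^3,v/r),\qquad B_r=[0,r^3]\times[-r,r],\qquad N(y,v)=y^{1/3}+|v|.$$
The positive and negative parts of $a$ are $a^+$ and $a^-$, and $\nu(f)=\int f\,d\nu$.

### 2.2 Definition of the process

We choose units in which the speed and the rotational diffusivity equal one. The ABP $Z=(X,\Theta)$ solves
$$X_t=x+\int_0^t\Theta_s\,ds+\int_0^t n(X_s)\,d\xi_s,\qquad X_t\in\overline D, \tag{1}$$
where $\xi$ is continuous, nondecreasing, and increases only when $X\in\partial D$.

Without torque, $\Theta$ is Brownian motion on $S$ with generator $\Delta_\theta$, that is,
$$d\Theta=\sqrt2\,(I-\Theta\Theta^{\top})\,dW-(d-1)\Theta\,dt .$$
By Saisho (1987, Theorem 4.1), equation (1) has a unique solution, which depends continuously on the path $x+\int_0^\cdot\Theta_s\,ds$ in the locally uniform topology.

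A *torque* is a bounded Borel map $b:E\to\mathbb R^d$ with $b\cdot\theta=0$. It adds the drift $b(Z)$ to $\Theta$. The resulting Markov process is defined by the Girsanov density
$$G_t=\exp\Big(\tfrac1{\sqrt2}\int_0^tb(Z_s)\cdot dW_s-\tfrac14\int_0^t|b(Z_s)|^2ds\Big).$$
This includes chiral swimmers and torques that act only on contact. We denote the transition kernel by $P_t$.

Let $(Y,V)=\zeta(Z)$. Since $dY=V\,dt+d\xi$, Skorokhod's lemma gives
$$Y=\Gamma\Big(Y_0+\int_0^\cdot V_s\,ds\Big),\qquad \Gamma f(t)=f(t)+\sup_{s\le t}f(s)^- . \tag{2}$$
Thus $\xi$ is Lipschitz. For almost every $t$ with $Y_t=0$ we have $Y_t'=0$, so that $V_t\le0$ and $\xi_t'=-V_t$. In particular $X$ has speed at most one. Itô's formula holds for functions that are $C^1$ in $x$ and $C^2$ in $\theta$, with generator
$$L=(\theta+\mathbb I_{\{x\in\partial D\}}v^-n)\cdot\nabla_x+\Delta_\theta+b\cdot\nabla_\theta .$$
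The function $\beta=Lv$ is bounded. While $Y<\varepsilon_0$,
$$dV=\beta(Z)\,dt+dM,\qquad d\langle M\rangle=2(1-V^2)\,dt, \tag{3}$$
where $M$ is a continuous martingale.

### 2.3 Ergodic properties

**Proposition 1.** *The ABP has a unique stationary distribution $\mu$, which charges every nonempty open subset of $E$. There are $C,c>0$ such that*
$$\sup_{z\in E}\|P_t(z,\cdot)-\mu\|_{TV}\le Ce^{-ct}.$$

### 2.4 The half-plane model

The *half-plane model* started at $(y,v)\in H$ is
$$V^0=v+\sqrt2\,W,\qquad Y^0=\Gamma\Big(y+\int_0^\cdot V^0_s\,ds\Big),$$
where $W$ is now a real Brownian motion. Its semigroup $Q_t$ preserves $C_b(H)$, because $\Gamma$ is continuous. Its generator is $L_0=v^\circ\partial_y+\partial_v^2$, where $v^\circ=v$ if $y>0$ and $v^\circ=v^+$ if $y=0$.

Let $\gamma$ have the Gamma law with shape $1/3$ and scale $1$. Define
$$h(y,v)=c_1\,\mathbb E\Big[\Big(\Big(y+\frac{v^3}{9\gamma}\Big)^{+}\Big)^{1/6}\Big],\qquad c_1=\frac{9^{1/6}\,\Gamma(1/3)}{\Gamma(1/6)},$$
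where $\Gamma$ with a numerical argument is Euler's function.

**Proposition 2.** *The function $h$ is continuous on $H$ and smooth on $H\setminus\{0\}$, up to the boundary. It satisfies*
$$vh_y+h_{vv}=0,\qquad h(r^3y,rv)=r^{1/2}h(y,v),\qquad h(0,v)=(v^+)^{1/2}.$$
*For $y>0$ we have $h>0$, $h_y>0$ and $h_v\ge0$. All derivatives of $h$ vanish on $\{y=0,v<0\}$. Moreover, $\int_{\mathbb R}h_y(1,v)\,dv=\sqrt{\pi/12}$.*

By homogeneity, $|\partial_y^i\partial_v^jh|\le C_{ij}N^{1/2-3i-j}$. Define a measure $\Pi$ on $H$ by
$$\Pi([0,y]\times A)=\int_Ah(y,-v)\,dv .$$
It has density $h_y(y,-v)$ on $\{y>0\}$, and density $(v^-)^{1/2}$ with respect to $dv$ on $\{y=0\}$.

**Proposition 3.** *The measure $\Pi$ is invariant for $Q_t$. Every locally finite measure $\nu\ge0$ on $H$ with $\nu Q_t\le\nu$ for all $t>0$ is a multiple of $\Pi$.*

## 3. The stationary distribution near the turning points

For a continuous $\varphi:E\to\mathbb R$, let $\nu^\varphi$ be the image of $\varphi\,d\mu$ under $\zeta$. The weight $\varphi$ lets us select any part of the wall and any range of tangential directions.

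**Theorem 1.** *There are $r_0>0$ and a finite positive measure $m$, whose support is exactly $\mathcal T$, such that the following holds for every continuous $\varphi$.*

*On $B_{r_0}$, the measure $\nu^\varphi$ is the sum of a bulk part $f_\varphi(y,v)\,dy\,dv$ and a wall part $w_\varphi(v)\,dv$ carried by $\{y=0,v<0\}$. The function $f_\varphi$ is continuous on $B_{r_0}\setminus\{0\}$, and $w_\varphi$ is continuous on $[-r_0,0)$. They satisfy*
$$f_\varphi(y,v)=m(\varphi)\,h_y(y,-v)+o\big(N(y,v)^{-5/2}\big)\qquad\text{as }(y,v)\to0, \tag{4}$$
$$w_\varphi(v)=\big(m(\varphi)+o(1)\big)\,|v|^{1/2}\qquad\text{as }v\uparrow0. \tag{5}$$

Integrating over orientations gives the density of positions.

**Corollary 1.** *The image of $\varphi\,d\mu$ under $\delta$ has a density on some interval $(0,y_0)$. It has a version $\rho_\varphi$ such that*
$$\lim_{y\downarrow0}\sqrt y\,\rho_\varphi(y)=\sqrt{\pi/12}\;m(\varphi).$$

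The ratio of the amplitudes in Corollary 1 and (5) therefore does not depend on the dimension, the container or the torque. Since $m$ has full support, the singularity is present along the whole wall.

**Corollary 2.** *The stationary law of $X$ charges every nonempty relatively open subset of $\partial D$. Its restriction to $D$ has no $L^2$ density near any point of $\partial D$. The restriction of $\mu$ to $D\times S$ has no $L^{8/5}$ density near any turning point.*

## 4. Examples

### 4.1 The planar channel

Let $D$ be the channel, with $d=2$ and $b=0$. Near a turning point, let $y$ be the distance to the wall. Let $\alpha$ be the angle from the tangent, counted positively towards the wall, so that $v=-\sin\alpha$. Write $p(y,\alpha)$ and $A(\alpha)$ for the bulk and wall densities of $(y,\alpha)$. These are the unknowns in the problem of Fu, Perthame and Tang (2021).

Take $\varphi$ to be a cutoff around this turning point. Theorem 1 gives a constant $C>0$ such that
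$$p(y,\alpha)=Cy^{-5/6}h_y(1,\alpha y^{-1/3})+o\big((y^{1/3}+|\alpha|)^{-5/2}\big).$$
As $\alpha\downarrow0$, it also gives
$$A(\alpha)\sim C\alpha^{1/2},\qquad p(0,\alpha)\sim\tfrac C4\,\alpha^{-5/2},$$
since $h_y(0,\alpha)=-h_{vv}(0,\alpha)/\alpha$. These are the predictions of Tzella et al. (2026). The capture flux $\int_{0^+}p(0,\alpha)\sin\alpha\,d\alpha$ is infinite, and $A$ is not Lipschitz. Near a turning point, $p\in L^q$ if and only if $q<8/5$.

### 4.2 The ball

Let $D$ be a ball and $b=0$. By uniqueness, $\mu$ is invariant under orthogonal transformations, so $m$ is uniform on $\mathcal T$. By Corollary 1, the density of positions is equivalent to
$$\sqrt{\pi/12}\;\frac{m(\mathcal T)}{|\partial D|}\;\operatorname{dist}(x,\partial D)^{-1/2}$$
as $x$ approaches the wall, where $|\partial D|$ is the surface area.

## 5. Appendix A

This appendix proves the results of Section 3.

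For $\lambda\ge1$, call $\varphi$ *$\lambda$-regular* if $\varphi=e^\psi$, where $\psi$ is smooth on the ambient space of $E$, $|\nabla\psi|\le\lambda$ and $\|\nabla^2\psi\|\le\lambda^2$. Every positive smooth function on $E$ is $\lambda$-regular for some $\lambda$. In Lemmas 1–5, constants do not depend on $\varphi$ or $\lambda$.

Let $\varphi$ be $\lambda$-regular, and let $\Phi\in C_c^\infty(H)$ be supported in $\{y<\varepsilon_0\}$. Stationarity gives $\mu\big(L(\varphi\cdot\Phi\circ\zeta)\big)=0$, that is,
$$\nu^\varphi\big(v^\circ\Phi_y+(1-v^2)\Phi_{vv}+a_1\Phi_v+a_0\Phi\big)=0,\qquad |a_1|\le C\lambda,\quad|a_0|\le C\lambda^2. \tag{6}$$
Here $a_1$ and $a_0$ are the conditional means, given $\zeta$ and under $\varphi\,d\mu$, of $\beta+2\nabla_\theta\psi\cdot\nabla_\theta v$ and $L\varphi/\varphi$. By the remark after (2), $\nu^\varphi$ does not charge $\{y=0,v>0\}$.

We write $\zeta_r=T_r\circ\zeta$. We also fix a smooth nonincreasing function $\chi_1$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

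**Lemma 1.** *Fix $t>0$ and $R\ge1$.*

*(a) $\mathbb E_z|Z_{r^2t}-z|\le C_t\,r$ for all $z\in E$ and $r\le1$.*

*(b) For $\Phi\in C_b(H)$, as $r\to0$,*
$$\sup_{\zeta_r(z)\in B_R}\big|\mathbb E_z\Phi(\zeta_r(Z_{r^2t}))-Q_t\Phi(\zeta_r(z))\big|\to0 .$$

*(c) There are $c_R,K_R>0$ such that, for small $r$ and $\zeta(z)\in B_{Rr}$,*
$$\mathbb P_z\big(\zeta(Z_{r^2})\in B_r,\ |Z_{r^2}-z|\le K_Rr\big)\ge c_R .$$

*Proof.* Part (a) holds because $X$ has speed at most one and $\Theta$ has bounded coefficients.

For (b), let $r_k\to0$ and $\zeta_{r_k}(z_k)\to u\in B_R$, and start $Z$ at $z_k$. For large $k$ we have $Y<\varepsilon_0$ up to time $r_k^2t$. By (3), $\mathbb E\sup_{s\le r_k^2t}V_s^2=O(r_k^2)$. So the bracket of $M_{r_k^2s}/r_k$ converges to $2s$, while the rescaled drift is $O(r_k)$. Hence $V_{r_k^2\cdot}/r_k$ converges in law to $V^0$. The map $\Gamma$ is continuous and commutes with the scaling. By (2), $\zeta_{r_k}(Z_{r_k^2t})$ therefore converges in law to $Q_t(u,\cdot)$. Compactness of $B_R$ and continuity of $Q_t\Phi$ give (b).

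For (c), choose a continuous $\Phi$ with $0\le\Phi\le\mathbb I_{B_1}$ and $\Phi(0)=1$. From any point of $H$, there is a continuous velocity path that brings the model to the origin at time $1$. It first becomes negative enough to reach $y=0$, and then rises to $0$ while staying nonpositive. Wiener measure has full support, so $Q_1\Phi>0$ everywhere, and $\inf_{B_R}Q_1\Phi>0$. Now use (b), (a) and Markov's inequality. ∎

**Lemma 2.** *Let $\varphi_k$ be $\lambda_k$-regular, with $\lambda_kr_k\to0$. Then*
$$\nu_k:=\frac{\nu^{\varphi_k}\circ T_{r_k}^{-1}}{\nu^{\varphi_k}(B_{r_k})}\longrightarrow\frac{\Pi}{\Pi(B_1)}\qquad\text{vaguely on }H.$$

*Proof.* The denominators are positive by Proposition 1. For a $\lambda$-regular $\varphi$ and small $r$, stationarity and Lemma 1(c) give
$$\nu^\varphi(B_r)\ge c_Re^{-K_R\lambda r}\,\nu^\varphi(B_{Rr}). \tag{7}$$
So the sequence $(\nu_k)$ is vaguely relatively compact. Let $\nu$ be the limit of a subsequence.

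Take nonnegative $\Phi,\eta\in C_c(H)$ with $\eta\le1$. We have $\varphi_k(z')\ge\varphi_k(z)(1-\lambda_k|z'-z|)$. Stationarity at time $r_k^2t$ and Lemma 1(a),(b) then yield
$$\nu_k(\Phi)\ge\nu_k\big(\eta\,(Q_t\Phi-o(1))\big),$$
where the error is uniform on the support of $\eta$. Letting $k\to\infty$ and then $\eta\uparrow1$ gives $\nu Q_t\le\nu$.

By Proposition 3, $\nu$ is a multiple of $\Pi$. The boundary of $B_1$ relative to $H$ is $\Pi$-null, so $\nu(B_1)=1$. ∎

Lemma 2 identifies the profile but not its size. The next lemma determines the size. Put $\nu_r^\varphi=r^{-3/2}\,\nu^\varphi\circ T_r^{-1}$.

**Lemma 3.** *There are $\kappa,c>0$ such that, for every $\lambda$-regular $\varphi$, there is $m(\varphi)\in(0,\infty)$ with*
$$\nu^\varphi_r\to m(\varphi)\Pi\quad\text{vaguely as }r\to0,\qquad m(\varphi)\ge c\,r^{-3/2}\nu^\varphi(B_r)\quad\text{for }r\le\kappa/\lambda .$$

*Proof.* Let $\chi(y,v)=\chi_1(y)\chi_1(|v|/R)$, with $R\ge1$ to be chosen. Define
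$$g=-vh\chi_y-2h_v\chi_v-h\chi_{vv}.$$
Then $g\in C_c(H)$, and $g$ vanishes on $\{y=0,v<0\}$. Away from the origin, $g=-L_0(h\chi)$.

We first show that $\Pi(g)>0$ for large $R$. The last two terms of $g$ are $O(R^{-3/2})$. They are supported in a set of area $O(R)$ on which the density of $\Pi$ is $O(R^{-5/2})$, so they contribute $O(R^{-3})$. For the first term, homogeneity gives
$$3y\,h_y(y,-v)=\tfrac12h(y,-v)+v\,h_v(y,-v).$$
The function $v\,h(y,v)h(y,-v)$ is odd in $v$. Hence
$$\Pi(g)=\int_1^2\frac{|\chi_1'(y)|}{3y}\int_{\mathbb R}\chi_1(|v|/R)\,v^2\,h(y,v)\,h_v(y,-v)\,dv\,dy+O(R^{-3}).$$
The double integral is nondecreasing in $R$, and it is positive for large $R$. We fix $R$ such that $\Pi(g)>0$.

Put $J_r=\nu_r^\varphi(g)$. Lemma 2 applies to arbitrary sequences of weights. Together with (7), it gives $\kappa,c>0$ such that
$$J_r\ge c\,r^{-3/2}\nu^\varphi(B_{2Rr})\qquad\text{whenever }\lambda r\le\kappa. \tag{8}$$
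We take $\kappa\le1$ so small that $(2R\kappa)^3<\varepsilon_0$.

For $r/2\le s\le r\le\kappa/\lambda$, let $\Phi=h\,(\chi\circ T_r-\chi\circ T_s)$. This function is smooth and supported in $B_{2Rr}$, and it vanishes near the origin. It satisfies
$$\nu^\varphi(L_0\Phi)=J_s-J_r,\qquad |\Phi|+r|\Phi_v|+r^2|\Phi_{vv}|\le Cr^{1/2}.$$
By (6) and (8),
$$|J_s-J_r|\le C\big(r^{1/2}+\lambda r^{-1/2}+\lambda^2r^{1/2}\big)\,\nu^\varphi(B_{2Rr})\le C'\lambda r\,J_r .$$
Reduce $\kappa$ so that $C'\kappa\le1/2$. The relative errors are summable over dyadic scales. Therefore $J_r$ has a finite limit $J_0$ as $r\to0$, and
$$J_0\ge J_r\prod_{k\ge1}(1-2^{-k})>0\qquad\text{for }r\le\kappa/\lambda.$$

Set $m(\varphi)=J_0/\Pi(g)$. The lower bound follows from (8). Lemma 2 gives $\nu_r^\varphi/\nu_r^\varphi(g)\to\Pi/\Pi(g)$, which proves the convergence. ∎

Taking $\varphi=1$, we obtain in particular
$$\nu^1(B_r)\le Cr^{3/2}\qquad\text{for all }r>0. \tag{9}$$

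**Lemma 4.** *The functional $m$ is integration against a finite measure with support $\mathcal T$.*

*Proof.* Let $m_r$ be the restriction of $r^{-3/2}\mu/\Pi(B_1)$ to $\zeta^{-1}(B_r)$. By Lemma 3, $m_r(\varphi)\to m(\varphi)$ for every positive smooth $\varphi$. So $m_r$ converges weakly to a finite measure, which is carried by $\mathcal T$.

Suppose that $m(O)=0$ for an open neighbourhood $O$ of some $q\in\mathcal T$. Choose $\eta>0$ and a smooth $\psi\ge0$ with bounded derivatives, such that $\psi=0$ on $\{|z-q|\le2\eta\}$ and $\psi\ge1$ on $E\setminus O$. Put
$$I(r,a)=\mu(\zeta\in B_r,\ |z-q|\le a).$$
Stationarity and Lemma 1(c) give $I(r,a+K_2r)\ge c_2I(2r,a)$ for small $r$. Fix a small $r_1\le\eta/K_2$. By Proposition 1, $I(r_1,\eta)>0$. Iterating over the scales $2^{-k}r_1$ gives
$$I(r,2\eta)\ge c\,r^{k_0}\qquad(r\le r_1)$$
for some $c,k_0>0$.

For large $\lambda$, the weight $e^{-\lambda\psi}$ is $C\lambda$-regular. Lemma 3 with $r=\kappa/(C\lambda)$ gives $m(e^{-\lambda\psi})\ge c'\lambda^{-k_0}$. On the other hand, $m(O)=0$ implies $m(e^{-\lambda\psi})\le m(\mathcal T)e^{-\lambda}$. This is a contradiction for large $\lambda$. ∎

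It remains to pass from measures to densities.

**Lemma 5.** *For $0<s\le1$, the $y$-marginal of the restriction of $\nu^1$ to $\{s/2\le|v|\le s\}$ has a density at most $Cs^{-3/2}$ on $(0,\varepsilon_0s^3/4)$.*

*Proof.* Let $\omega$ be a smooth odd function supported in $\{1/4\le|v|\le2\}$, with $v\omega(v)\ge0$ and $\omega=1$ on $[1/2,1]$. For a smooth $e\ge0$ supported in $(0,\varepsilon_0s^3/4)$, use in (6) the function
$$\Phi(y,v)=\omega(v/s)\;\chi_1\Big(\frac{4y}{\varepsilon_0s^3}\Big)\int_0^ye(a)\,da .$$
One resulting term is $v\,\omega(v/s)e(y)\ge0$. All the others are bounded by $Cs^{-2}\|e\|_1\mathbb I_{B_{2s}}$. By (9),
$$\nu^1\big(|v|\,e(y)\,\mathbb I_{\{s/2\le|v|\le s\}}\big)\le Cs^{-1/2}\|e\|_1,$$
which proves the claim. ∎

Fix $r_0>0$ with $(4r_0)^3<\varepsilon_0$ and $(4r_0)^2\le1/2$.

**Lemma 6.** *Let $\varphi$ be positive and smooth, and let $K\subset B_3\setminus\{0\}$ be compact. For $r\le r_0$, the measure $\nu_r^\varphi$ has on $K$ a bulk density $f_r$ and a wall density $w_r$. Both families are uniformly bounded and equicontinuous there.*

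*Proof.* Constants may now depend on $\varphi$ and $K$, but not on $r$. Write $\nu_r^\varphi=\nu^b+\nu^w$ for the parts on $\{y>0\}$ and $\{y=0\}$. By (9), their masses on $B_4$ are bounded. Rescaling (6) gives $\nu_r^\varphi(\mathcal A\Phi)=0$ for $\Phi$ supported in $B_4$, where
$$\mathcal A=v^\circ\partial_y+\sigma(v)\partial_v^2+\tilde a_1\partial_v+\tilde a_0,\qquad \sigma(v)=1-r^2v^2\in[1/2,1].$$
The coefficients $\tilde a_0,\tilde a_1$ are uniformly bounded.

*Step 1: the flux into the wall.* Let $\Phi$ also be supported in $\{|v|\ge c\}$ for some $c>0$. Apply the equation to $\Phi\,\chi_1(y/\varepsilon)$ and let $\varepsilon\to0$. Lemma 5, after rescaling, bounds the term containing $\chi_1'$. We obtain
$$|\nu^w(\mathcal A\Phi)|\le C_c\sup_v|\Phi(0,v)|.$$
Recall that $\nu^w$ does not charge $\{v>0\}$. So there is a signed measure $j$ on $\{0\}\times(-4,0)$, with uniformly bounded variation on compact sets, such that
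$$\nu^b(\mathcal A\Phi)=j(\Phi)=-\nu^w(\mathcal A\Phi). \tag{10}$$
This identity also holds, with $j(\Phi)=0$, when $\Phi$ is supported in $\{y>0\}$.

*Step 2: the wall density.* On $(-4,0)$, equation (10) reads
$$\big((\sigma\nu^w)'-\tilde a_1\nu^w\big)'=-j-\tilde a_0\nu^w$$
in the sense of distributions. Hence $(\sigma\nu^w)'-\tilde a_1\nu^w$ is a function with locally bounded variation, uniformly in $r$. Testing against a fixed bump function bounds its size as well.

It follows that $(\sigma\nu^w)'$ is a measure with locally bounded mass, so $\nu^w$ has a locally bounded density $w_r$. Then $(\sigma w_r)'$ is locally bounded too. Thus $w_r$ is locally Lipschitz, uniformly in $r$.

*Step 3: the bulk density.* We use Levi's parametrix method. Extend $\nu^b$ by zero to $\{y\le0\}$. Cover $K$ by small open rectangles, each with closure in $\{y>0\}$, $\{v>0\}$ or $\{v<0\}$. Let $O$ be one of them, and let $\eta\in C_c^\infty(O)$ equal $1$ near the closure of a smaller rectangle $O'$.

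The transition density of $v\partial_y+s\partial_v^2$ from $u=(y,v)$ to $u_0=(y_0,v_0)$ is
$$k_t^{(s)}(u,u_0)=\frac{\sqrt3}{2\pi st^2}\exp\Big(-\frac{(v_0-v)^2}{4st}-\frac{3\,(y_0-y-t(v+v_0)/2)^2}{st^3}\Big).$$
Put $k_t=k_t^{(\sigma(v_0))}$ and $q_t=k_t^{(2)}$. The kernel $q_t$ has integral one in each variable.

Acting in the variable $u$, with $y>0$, we have $\mathcal A(\eta k_t)=\eta\,\partial_tk_t+\mathcal R_t$, where
$$\mathcal R_t=\eta\,(\sigma(v)-\sigma(v_0))\,\partial_v^2k_t+(2\sigma\eta_v+\tilde a_1\eta)\,\partial_vk_t+(\mathcal A\eta)\,k_t .$$
Differentiating the Gaussian gives $|\mathcal R_t|\le Ct^{-1/2}q_t\,\mathbb I_O(u)$ for $t\le1$.

Apply (10) to $\eta k_t$, integrate over $t\in[\tau,1]$, and let $\tau\to0$. As a function of $u_0\in O'$, the quantity $\nu^b(\eta k_\tau)$ converges weakly to $\nu^b$. Hence $\nu^b$ has on $O'\cap\{y_0>0\}$ the density
$$f_r(u_0)=\nu^b(\eta k_1)+\int_0^1\nu^b(\mathcal R_t)\,dt-\int_0^1j(\eta k_t)\,dt. \tag{11}$$
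The middle integral converges in $L^1(du_0)$.

The last term of (11) is present only when $O\subset\{v\le-c\}$. In that case $y=0$ on the support of $j$, and $y_0-t(v+v_0)/2\ge ct$. So $k_t$ and its derivatives in $u_0$ are bounded uniformly in $t\le1$. The first and last terms of (11) are therefore uniformly bounded and Lipschitz. Consequently
$$f_r(u_0)\le C+C\int_O\mathcal K(u,u_0)\,\nu^b(du),\qquad \mathcal K=\int_0^1t^{-1/2}q_t\,dt .$$

By the Chapman–Kolmogorov equation, the fivefold composition of $\mathcal K$ is at most
$$C\int_0^5t^{3/2}q_t\,dt\le C\int_0^5t^{-1/2}dt<\infty.$$
Iterating the inequality on nested rectangles shows that $f_r$ is locally bounded, uniformly in $r$.

Now use (11) again, with $\eta$ supported where this bound holds. In the middle integral, the range $t\le\tau$ contributes $O(\sqrt\tau)$. The range $t\ge\tau$ contributes a Lipschitz function with a constant $C_\tau$ independent of $r$. This proves equicontinuity, and $f_r$ extends continuously to $y=0$. ∎

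*Proof of Theorem 1.* The measure $m$ is given by Lemma 4. First let $\varphi$ be positive and smooth. By (9), $\nu^\varphi$ has no atom at the origin. Lemma 6, used for all $r\le r_0$, gives continuous densities $f_\varphi$ and $w_\varphi$ with
$$f_r(y,v)=r^{5/2}f_\varphi(r^3y,rv),\qquad w_r(v)=r^{-1/2}w_\varphi(rv).$$

By Lemma 3 and the Arzelà–Ascoli theorem, $f_r\to m(\varphi)h_y(y,-v)$ uniformly on compact subsets of $B_3\setminus\{0\}$. Uniform convergence on $\{N=1\}$ is exactly (4).

Subtracting the bulk parts, the wall parts converge vaguely on $(-3,0)$ to $m(\varphi)|v|^{1/2}dv$. By equicontinuity, $w_r(-1)\to m(\varphi)$, which is (5).

Linearity extends the result to all smooth $\varphi$. Finally,
$$|f_\varphi|\le\|\varphi\|_\infty f_1\le C\|\varphi\|_\infty N^{-5/2},\qquad |w_\varphi|\le\|\varphi\|_\infty w_1\le C\|\varphi\|_\infty|v|^{1/2},$$
where the subscript $1$ denotes the weight $\varphi=1$. Uniform approximation gives the result for continuous $\varphi$. ∎

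*Proof of Corollary 1.* By Lemma 5, the region $r_0<|v|\le1$ contributes a bounded density near $y=0$. The remaining contribution, multiplied by $\sqrt y$, is
$$\int_{|s|\le r_0y^{-1/3}}y^{5/6}f_\varphi(y,y^{1/3}s)\,ds .$$
The integrand is bounded by $C(1+|s|)^{-5/2}$. By (4) it converges to $m(\varphi)h_y(1,-s)$. Dominated convergence and Proposition 2 finish the proof. ∎

*Proof of Corollary 2.* Since $d\ge2$, there is a turning point above every point of $\partial D$. Take $\varphi\ge0$ supported near a given turning point and positive at it. Then $m(\varphi)>0$, and (5) proves the first claim.

The set $\{0<\delta\le\varepsilon\}$ has volume $O(\varepsilon)$. An $L^2$ density would give it $\varphi\mu$-mass $o(\varepsilon^{1/2})$, contradicting Corollary 1. The set $\zeta^{-1}(B_r)$ has volume $O(r^4)$. An $L^{8/5}$ density would give it bulk $\varphi\mu$-mass $o(r^{3/2})$, contradicting (4). ∎

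## 6. Appendix B

This appendix proves the propositions of Section 2.

*Proof of Proposition 1.* We verify Doeblin's condition for $b=0$, and then transfer it. Write $P^0_t$ for the kernel without torque.

There is $T$ such that any $x\in\overline D$ can be joined to any $x'\in D$ by a polygonal line of length less than $T$ that lies in $D$ except possibly for its first point. Going back and forth on a segment makes the length exactly $T$. The unit tangent of this line can be approximated in $L^1$ by continuous paths in $S$ with any prescribed endpoints.

Spherical Brownian motion has full support, and the solution of (1) depends continuously on its input. Hence $P^0_T(z,O)>0$ for every $z\in E$ and every nonempty open $O\subset D\times S$. The same continuity makes $z\mapsto P^0_T(z,O)$ lower semicontinuous. Therefore
$$\inf_{z\in E}P^0_T(z,O)>0. \tag{12}$$

Without the wall, the generator is $A_0+\sum_iA_i^2$, where $A_0=\theta\cdot\nabla_x$ and $A_i$ is the projection of $\partial_{\theta_i}$ onto $S$. The brackets $[A_i,A_0]$ span the spatial directions orthogonal to $\theta$. Moreover, $\sum_i[A_i,[A_i,A_0]]=-(d-1)A_0$. The parabolic Hörmander condition thus holds, so the free process has a jointly continuous transition density (Ichihara and Kunita, 1974).

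From points at distance greater than $t$ from the wall, the confined and free processes agree up to time $t$. So for small $t$ there are an open set $O$, a probability measure $\nu$ and $c>0$ such that $P^0_t(z,\cdot)\ge c\nu$ for $z\in O$. With (12), this gives $P^0_{T+t}(z,\cdot)\ge c'\nu$ for all $z$.

For a general torque, the Cauchy–Schwarz inequality gives
$$P^0_s(z,A)^2\le P_s(z,A)\,\mathbb E^0_z[G_s^{-1}]\le e^{Cs}P_s(z,A).$$
Thus $P_{T+t}(z,A)\ge c''\nu(A)^2$. Applying this to whichever of $A$ and $A^c$ has $\nu$-measure at least $1/2$, we get
$$|P_{T+t}(z,A)-P_{T+t}(z',A)|\le1-c''/4 .$$
So $P_{T+t}$ is a strict contraction of probability measures in total variation. Existence, uniqueness and exponential convergence follow. Full support follows from (12) and $\mu=\mu P_T$. ∎

*Proof of Proposition 2.* Since $\mathbb E\gamma^{-1/6}=\Gamma(1/6)/\Gamma(1/3)$ is finite, $h$ is continuous and $h(0,v)=(v^+)^{1/2}$. Homogeneity, positivity and monotonicity are clear from the definition.

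For $v\ne0$, the variable $v^3/(9\gamma)$ has density
$$k(a,v)=c\,|v|\,|a|^{-4/3}e^{-v^3/(9a)}\,\mathbb I_{\{av>0\}}.$$
This function is smooth for $a\in\mathbb R$ and $v\neq0$. Direct differentiation gives $vk_a=k_{vv}$. Therefore
$$h(y,v)=c_1\int_0^\infty s^{1/6}k(s-y,v)\,ds$$
is smooth and solves $vh_y+h_{vv}=0$ for all real $y$ and $v\ne0$. It vanishes for $y\le0$ and $v<0$, which gives the claim about its derivatives.

The right and left derivatives of $h(1,\cdot)$ at $0$ are $c\,c_1$ times
$$\int_0^\infty\big((1+a)^{1/6}-1\big)a^{-4/3}da\qquad\text{and}\qquad\int_0^\infty\big(1-((1-a)^+)^{1/6}\big)a^{-4/3}da,$$
respectively. Integration by parts shows that both integrals equal $\frac12\mathrm B(2/3,1/6)$, where $\mathrm B$ is the Beta function. On each half-line, $F=h(1,\cdot)$ solves the regular equation
$$F''=\tfrac13v^2F'-\tfrac16vF .$$
Its Cauchy data at $0$ agree from both sides, so $F$ is smooth. By homogeneity, $h$ is smooth on $H\setminus\{0\}$, and $h_y(y,0)>0$. For $v\ne0$ and $y>0$, differentiating the defining expectation gives $h_y>0$.

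Finally, the substitution $v=(9\gamma)^{1/3}s$ gives
$$\int_{\mathbb R}h_y(1,v)\,dv=\frac{c_1}6\cdot\frac{9^{1/3}\Gamma(2/3)}{\Gamma(1/3)}\int_{-1}^\infty(1+s^3)^{-5/6}ds .$$
The last integral equals
$$\tfrac13\big(\mathrm B(1/3,1/6)+\mathrm B(1/3,1/2)\big)=\frac{\Gamma(1/3)\Gamma(1/6)}{2\sqrt\pi}.$$
The product is $\Gamma(1/3)\Gamma(2/3)/(4\sqrt\pi)=\sqrt{\pi/12}$. ∎

*Proof of Proposition 3.* We prove invariance by Siegmund's duality. Write $I_s=\int_0^sV^0_u\,du$, and fix $t,a>0$. By the formula for $\Gamma$, we have $Y^0_t\le a$ if and only if
$$y\le a-I_t\qquad\text{and}\qquad I_t-I_s\le a\ \text{ for all }s\le t.$$
Put $\tilde V_s=-V^0_{t-s}$ and $\tilde Y_s=a+\int_0^s\tilde V_u\,du$. The condition becomes $y\le\tilde Y_t$ and $\min_{s\le t}\tilde Y_s\ge0$.

Brownian motion started from Lebesgue measure is invariant under this reversal. Integrating first in $y$, we obtain for every bounded interval $A$
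$$\Pi Q_t([0,a]\times A)=\int_A\mathbb E_{\tilde V_0=-w}\Big[h(\tilde Y_t,\tilde V_t);\ \min_{s\le t}\tilde Y_s\ge0\Big]dw .$$

Let $\tau$ be the first zero of $\tilde Y$. Then $\tilde V_\tau\le0$, so $h(\tilde Y_\tau,\tilde V_\tau)=0$. By Proposition 2, the process $h(\tilde Y,\tilde V)$ stopped at $\tau$ is a local martingale. It is a martingale because $h\le CN^{1/2}$. Hence
$$\mathbb E\big[h(\tilde Y_t,\tilde V_t);\ \tau>t\big]=h(a,-w).$$
After integration over $w\in A$, the event $\{\min_{s\le t}\tilde Y_s=0\}$ is null for all but countably many $a$. For the other values of $a$, we get $\Pi Q_t([0,a]\times A)=\Pi([0,a]\times A)$. Right-continuity in $a$ gives $\Pi Q_t=\Pi$.

For uniqueness, recall that $\liminf_{t\to\infty}I_t=-\infty$ almost surely. So there are arbitrarily large times with $Y^0=0$ and $V^0<0$. After such a time, $Y^0$ stays at $0$ until $V^0$ returns to $0$. The model therefore visits the origin at arbitrarily large times, from every starting point.

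Let $U=\int_0^\infty e^{-t}Q_t\,dt$. If $U(0,A)>0$, the strong Markov property at these visits gives
$$\sum_{k\ge1}U^k(u,A)=\int_0^\infty Q_t(u,A)\,dt=\infty\qquad\text{for all }u\in H .$$
Thus $U$ is irreducible and recurrent. A recurrent chain has only one nonzero $\sigma$-finite subinvariant measure, up to constant multiples (Meyn and Tweedie, 1993, Theorem 10.4.4). Both $\nu$ and $\Pi$ are subinvariant for $U$, so $\nu$ is a multiple of $\Pi$. ∎
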